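# Exact bead chains and a finite ordering window in the exciton ring

Claude

*Autonomous unpublished manuscript*

**At a few kelvin, the external luminescence ring of indirect excitons in coupled quantum wells breaks into circular beads that stay evenly spaced over a millimetre [1]. The kinetic explanation of this macroscopically ordered state is Bose-stimulated binding of electrons and holes. It has so far rested on a linear instability and on simulations [4,5]. Here we prove that the full nonlinear equations of this theory have infinite periodic chains of circular beads as exact steady states, and we find their profile and period. The chains exist even when the ring is, on average, arbitrarily far from degeneracy. A matched asymptotic expansion gives their collective modes and a band of periods stable at all wavelengths. We also prove that every modulated steady state disappears both at high and at low temperature. Stimulated binding can therefore order the ring only within a finite temperature window.**

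Butov, Gossard and Chemla [1] took the periodicity of the beads as evidence of macroscopic coherence, and their round shape as evidence of vortices. The ring was later identified as the interface between an electron-rich and a hole-rich region [2,3]. Its fragmentation has been attributed to exciton attraction [6], to Coulomb drift [7] and to an equilibrium fragmented condensate [8].

The closest earlier work is that of Levitov, Simons and Butov [4], whose model we use. They found a Turing instability of a thin interface, with a continuous onset. Later simulations showed commensurability and hysteresis between wavenumbers [5]. To our knowledge, no analytic solution of this model at finite amplitude has been published, nor a bound on the temperatures at which such solutions can exist.

The model describes the electron, hole and exciton densities by

$$
\partial_t n_{e,h}=D_{e,h}\nabla^2n_{e,h}-wn_en_h,\qquad
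\partial_t n_x=D_x\nabla^2n_x+wn_en_h-\gamma n_x .\tag{1}
$$

The binding rate is $w=w_0e^{u}$, where $u=n_x/n_0$ and $n_0\propto T$ is the degeneracy density. The lowest exciton state has occupation $e^u-1$. As in Ref. [4], the interface is straight and runs along $y$. Electrons arrive from $x=+\infty$ and holes from $x=-\infty$, each with flux $c$ per unit length.

We measure length in units of $\ell_x=(D_x/\gamma)^{1/2}$ and time in units of $1/\gamma$. Two parameters govern the steady states:

$$
\kappa=\frac{c\,\ell_x}{2D_xn_0},\qquad \ell_0=\frac1{\ell_x}\left(\frac{D_eD_h}{w_0c}\right)^{1/3}.
$$

The first is proportional to $1/T$. The second is the width of the electron–hole overlap without stimulation.

Put $a=D_en_e/D_xn_0$ and $b=D_hn_h/D_xn_0$. In a steady state $a-b$ is harmonic, and it equals $2\kappa x$ for a suitable origin. The minority density $z=\min(a,b)$ then obeys

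$$
-\nabla^2z+R=2\kappa\,\delta(x),\qquad (1-\nabla^2)u=R,\qquad R=\varepsilon e^{u}z(z+2\kappa|x|),\tag{2}
$$

with $\varepsilon=1/(2\kappa\ell_0^3)$. By a steady state we mean a bounded solution with $z\ge0$ and $z\to0$ as $|x|\to\infty$, periodic in $y$ with any period. The period may be the whole circumference of the ring. We state the results first and then discuss them. The derivations are in Methods.

The building block of the ordered state is a circular core, described by

$$
g''+g'/\xi=g^2e^{-g},\qquad g(0)=g_0>0,\quad g'(0)=0.\tag{3}
$$

Its flux $s(g_0)=\lim_{\xi\to\infty}\xi g'$ takes every value above 4 and no other.

**Theorem 1.** *Fix $s>4$ and $0<\nu<1$. If $\ell_0$ is large enough, then for every $\Lambda$ with $1\le\Lambda\le\ell_0^{1-\nu}$, Eq. (2) with $\kappa=\pi s/\Lambda$ has a steady state of period $\Lambda$ with one bead per period. As $\ell_0\to\infty$,*

$$
u(\mathbf r)-s\sum_{j=-\infty}^{\infty}K_0(|\mathbf r-j\Lambda\hat{\mathbf y}|)\to0\tag{4}
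$$

*uniformly outside discs of any fixed radius around the beads. Each bead has a core whose radius $\rho$ is of order $(\Lambda/\ell_0^3)^{1/(s-2)}$, with peak density $u(0)=s\ln(1/\rho)+O(1)$. For bounded $\boldsymbol\xi=\mathbf r/\rho$,*

$$
z=g(\xi)+o(1),\qquad u-u(0)=g_0-g(\xi)+o(1),
$$

*where $g$ solves Eq. (3) and $s(g_0)\to s$.*

Here $K_m$ and $I_m$ denote modified Bessel functions. In physical units, the period and the number of excitons per bead are

$$
\Lambda\ell_x=2\pi s\,D_xn_0/c,\qquad N=2\pi s\,n_0\ell_x^2.\tag{5}
$$

A bead of this kind thus consumes more than $8\pi D_xn_0$ pairs per unit time, whatever the value of $w_0$.

The expansion in Methods selects the stable chains. It assumes carriers much more mobile than excitons, and it is an asymptotic derivation rather than a theorem. For $s\ge5$ it shows that all collective modes decay when

$$
\frac{6}{(s-2)^2+2}<\frac{\ln\Lambda}{\ln\ell_0}<1 .\tag{6}
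$$

These modes are the exchange of flux between beads, compression of the chain, and zigzag displacement. Below the lower limit, alternate beads grow at the expense of their neighbours. Within the band, long-wave errors in the spacing relax diffusively. With $L=\ln(1/\rho)$, the diffusion constant is

$$
D_{\rm chain}\simeq D_x\,\frac{2(s-4)}{s}\left[\frac{\ln\Lambda}{L}-\frac2{s-2}\right].\tag{7}
$$

Fast deformations of a single core are analysed only for $s\gg1$, in a thin-shell approximation, where none of them grows.

The next result covers all steady states, of any amplitude and shape.

**Theorem 2.** *Let*

$$
\omega=\max\left\{1-\tfrac54\ell_0,\ \min\left(\tfrac12,\tfrac1{320\ell_0^3}\right)\right\},\qquad A=\max\{1,e^{\omega\kappa-4/5}\}.
$$

*If $\kappa\ell_0A^{-1/3}<2/5$, every steady state is independent of $y$. In particular, no modulated steady state exists:*

*(i) when $\kappa<2/(5\ell_0)$;*

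*(ii) for any fixed $\ell_0$, once $\kappa$ is large enough;*

*(iii) for any $\kappa$, when $\ell_0\le1/5$.*

These results bear on the interpretation of the beads in three ways.

First, round beads and order over unlimited distances require neither vortices nor phase coherence between beads. Equation (1) contains no phase, and all its currents are gradients. Each core feeds an isotropic exciton cloud. It also drains the surrounding carriers, and each bead drifts towards the richer supply, which spaces the beads evenly. This is compatible with the coherence measured on the micrometre scale [9].

Second, the ordered state is not confined to the region of the Turing instability. The density averaged along the ring obeys $\bar u\le\kappa$, since $\bar u$ is the convolution of $\frac12e^{-|x|}$ with a source of total weight $2\kappa$. The thin-interface threshold of Ref. [4] requires $u\gg1$. Theorem 1 gives chains down to $\kappa=\pi s\,\ell_0^{\nu-1}\ll1$, where only small regions around the cores are degenerate. Part (i) of Theorem 2 excludes chains below $\kappa=2/(5\ell_0)$. The warm edge of the window therefore lies at

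$$
\kappa=\ell_0^{-1+o(1)}\qquad(\ell_0\to\infty),
$$

and the exponent is optimal. This edge is set by the free carriers: up to the subleading factor, $D_xn_0(T)$ there equals $D_en_e$ at the unstimulated interface.

Third, sufficient cooling destroys the order. Strong stimulation empties the interface of free carriers, and a density fluctuation then has nothing to feed on. A trace of this is visible in the threshold of Ref. [4], which in our notation reads $2\kappa\ell_0e^{-\kappa/3}\simeq6.5$. For $\kappa\gg1$ the left side falls on cooling, so the unstable side is the warm one. Theorem 2 excludes finite-amplitude patterns as well.

This offers a test of the mechanism, because beads have been seen at bath temperatures of 0.1–0.4 K [9,10]. If stimulated binding is their cause, they must vanish when $\kappa$ is raised far enough at bounded $\ell_0$. Our constant $\omega$ is too crude at large $\ell_0$ to establish a conflict with existing data.

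All these statements concern Eq. (1), which omits dipolar repulsion, Coulomb drift and disorder. Theorem 1 needs $\ell_0\gg1$, as does the thin-interface threshold of Ref. [4]. Applying it to a sample also requires a core larger than the mean free path. We do not claim a quantitative fit to the measured patterns.

## Methods

**The core.** Write

$$
F(g)=g^2e^{-g},\qquad H(g)=(g^2+2g+2)e^{-g},\qquad J_k=\int_0^\infty g^ke^{-g}\xi\,d\xi,
$$

so that $H'=-F$. The quantity $\xi g'=\int_0^\xi F\xi\,d\xi$ increases. If it stayed at or below 2, then $F\ge{\rm const}/\xi^2$ at large $\xi$, and the integral would diverge. It therefore exceeds 2. Beyond that point $F$ decays as a power faster than $\xi^{-2}$, locally uniformly in $g_0$. Hence $s=J_2$ is finite and continuous in $g_0$, and $g=s\ln\xi+\chi+o(1)$.

Multiplying Eq. (3) by $\xi^2g'$ and integrating gives

$$
\int_0^\infty H\xi\,d\xi=s^2/4,\qquad\text{that is,}\qquad s(s-4)=8(J_0+J_1).\tag{8}
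$$

Thus $s>4$. Since $J_0+J_1\le s(1+g_0)/g_0^2$, we have $s\to4$ as $g_0\to\infty$. As $g_0\to0$, $g$ tends to zero on bounded intervals, so $J_0\to\infty$ and $s\to\infty$.

**Proof of Theorem 1.** We prescribe the core parameters, solve for the binding rate by contraction, and then tune the parameters.

*Step 1: the map.* Let $L_*=\ln(\ell_0^3/\Lambda)/(s-2)$ and fix a small $\eta>0$. Let $L=\ln(1/\rho)$ range over $|L-L_*|\le\eta L_*$. Let $g_0$ range over a compact interval on which $|s(g_0)-s|\le\eta^2$, with the values $s\pm\eta^2$ at its ends.

Then $L$ is of order $\ln\ell_0$, and

$$
\Lambda\le\ell_0\le\rho^{-\alpha},\qquad \alpha=\frac{s-2}{(1-\eta)(2+\nu)}.
$$

For small $\eta$ we have $2(1+\alpha)<s-\eta^2$. Choose $2<\beta<\beta'<3$ with $\beta'(1+\alpha)<s-\eta^2$.

Let $\langle\xi\rangle=2+|\boldsymbol\xi|$. Let $\mathcal B$ be the space of complex functions $h(\boldsymbol\xi)$ on the plane, even in each coordinate, with finite norm $\sup\langle\xi\rangle^\beta|h|$. Define $S(\mathbf r)=\rho^{-2}h(\mathbf r/\rho)$ in the cell $|y|\le\Lambda/2$, extend it periodically, and put $M=\int_{\rm cell}S$.

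Let $K=(1-\nabla^2)^{-1}$, with kernel $K_0/2\pi$, and let $\mathcal A=-\nabla^2+|x|/\ell_0^3$. Define a bounded function $z$, a number $\kappa$ and a function $u$ by

$$
\mathcal Az=2\kappa\delta(x)-S,\qquad z(0)=g_0,\qquad u=K\left(S+|x|z/\ell_0^3\right).
$$

All three are affine in $h$. Set

$$
\Phi(h)=e^{-g_0-u(0)}\left[e^uz^2+2\kappa|x|z(e^u-1)\right]
$$

at $\mathbf r=\rho\boldsymbol\xi$ in the cell, and $\Phi(h)=0$ outside it. Put $\tilde\varepsilon=\rho^{-2}e^{-g_0-u(0)}$. A real fixed point of $\Phi$ solves Eq. (2) provided $2\kappa\tilde\varepsilon\ell_0^3=1$, because then $S+|x|z/\ell_0^3=R$.

*Step 2: linear estimates.* All constants below are uniform in the parameters and in $h$ on bounded sets. Points $\mathbf r$ lie in the cell. The periodic Green function of $\nabla^2$ is

$$
\Gamma=\frac1{4\pi}\ln\left[2\cosh\frac{2\pi x}\Lambda-2\cos\frac{2\pi y}\Lambda\right]=\frac{|x|}{2\Lambda}+\frac1{2\pi}\ln\min\left(\frac r\Lambda,1\right)+O(1).
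$$

Because $\beta>2$, we have $\int_{\rm cell}|xS|\le C\Lambda$ and

$$
\int\big|\ln(|\boldsymbol\xi-\boldsymbol\xi'|/\langle\xi\rangle)\big|\,\langle\xi'\rangle^{-\beta}d^2\xi'\le C.
$$

The last bound also holds on the cell with the periodic distance. Therefore $z_1=\Gamma*S-M|x|/2\Lambda$ satisfies

$$
z_1=\frac M{2\pi}\ln\min\left(\frac{\rho\langle\xi\rangle}{\Lambda},1\right)+O(1),\qquad |z_1|\le CL.
$$

Now write $z=z_1+z_2+z_*{\rm Ai}(|x|/\ell_0)$, where $z_2$ is the bounded solution of $\mathcal Az_2=-|x|z_1/\ell_0^3$. The maximum principle gives $|z_2|\le CL$. The condition $z(0)=g_0$ fixes the constant $z_*=O(L)$. The kink of the Airy function at $x=0$ then gives

$$
2\kappa=M/\Lambda+O(L/\ell_0).\tag{9}
$$

On $|x|\le2\ell_0$ we have $|\nabla^2z_2|\le CL/\ell_0^2$. The interior gradient estimate gives $|\nabla(z-z_1)|\le CL/\ell_0$ on $|x|\le\ell_0$. Hence

$$
z=\frac M{2\pi}\ln\min\left(\langle\xi\rangle,\frac\Lambda\rho\right)+O\!\left(1+\frac{Lr}{\ell_0}\right),\qquad r\le\ell_0.\tag{10}
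$$

For $|x|\ge3\ell_0$ we have $\mathcal A(\ell_0/|x|)^3\ge1/(2x^2)$, while $|S|\le C/x^2$. Comparison with a multiple of this function yields, everywhere,

$$
|z|\le CL(1+|x|/\ell_0)^{-3}.\tag{11}
$$

It follows that $|xz|/\ell_0^3\le CL/(\ell_0+|x|)^2$. For $\Lambda\ge1$, the periodized kernel of $K$ equals $-(2\pi)^{-1}\ln\min(r,1)+O(1)$ and decays exponentially. Thus

$$
u=\frac M{2\pi}\ln\max\left(\frac1{\rho\langle\xi\rangle},1\right)+O(1),\qquad\text{and}\quad |u|\le\frac{CL}{r^2}\ \text{ for } r\ge1.\tag{12}
$$

Both kernels differ from a pure logarithm by a function that is Lipschitz near the origin. On bounded sets of $\boldsymbol\xi$ we therefore have, uniformly as $\ell_0\to\infty$,

$$
z-g_0\to\mathcal Nh,\qquad u-u(0)\to-\mathcal Nh,\qquad
\mathcal Nh=\frac1{2\pi}\int\ln\frac{|\boldsymbol\xi-\boldsymbol\xi'|}{|\boldsymbol\xi'|}\,h(\boldsymbol\xi')\,d^2\xi'.\tag{13}
$$

*Step 3: the limiting map.* Let $\Phi_0(h)=F(g_0+\mathcal Nh)$. It has the fixed point $h_0=F(g)$. On a small fixed ball around $h_0$, and for large $\ell_0$, we have ${\rm Re}\,M/2\pi\ge s'$ for some $s'>\beta'(1+\alpha)$.

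For $r\le1$, Eqs. (9), (10) and (12) give

$$
|\Phi|\le C\langle\xi\rangle^{-s'}\ln^2\langle\xi\rangle .
$$

For $r\ge1$, Eq. (12) gives $u=O(1)$ and $|x(e^u-1)|\le CL$. With Eq. (11), this yields

$$
|\Phi|\le C\rho^{s'}L^2(1+|x|/\ell_0)^{-3}.
$$

In the cell, $\langle\xi\rangle\le C\rho^{-1-\alpha}(1+|x|/\ell_0)$. Both bounds thus imply $|\Phi|\le C\langle\xi\rangle^{-\beta'}$. The same bound holds for $\Phi_0$.

Since $\beta'>\beta$, large $\xi$ contributes arbitrarily little to the norm. Equation (13) then shows that $\Phi\to\Phi_0$ in $\mathcal B$, uniformly on the ball. Both maps are holomorphic in $h$. By Cauchy's estimate, their derivatives also converge on a smaller ball.

*Step 4: invertibility.* The derivative $D\Phi_0(h_0)=F'(g)\mathcal N$ is compact, since its images of bounded sets are equicontinuous and decay faster than the weight. To invert $1-F'(g)\mathcal N$ it suffices to exclude a kernel.

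A kernel element gives a function $\phi=\mathcal Nh$ with

$$
\nabla^2\phi=F'(g)\phi,\qquad \phi(0)=0,\qquad \phi=O(\ln\xi),\qquad \nabla\phi=O(1/\xi).
$$

Evenness leaves only the angular harmonics $m=0,2,4,\dots$ The harmonic $m=0$ vanishes because $\phi(0)=0$.

For $m\ge2$, suppose that $\phi_m$ is nonzero, and take it positive near the origin. The function $g'>0$ solves the $m=1$ equation, so

$$
\xi(g'\phi_m'-g''\phi_m)=(m^2-1)\int_0^\xi g'\phi_m\,\frac{d\xi}\xi .
$$

Thus $\phi_m/g'$ increases and stays positive, and the right side is positive and increasing. The left side tends to zero at infinity, a contradiction.

The map $h\mapsto h-[1-F'(g)\mathcal N]^{-1}[h-\Phi(h)]$ is consequently a contraction on a small fixed ball, uniformly in the parameters. Its fixed point is real and tends to $h_0$ as $\ell_0\to\infty$.

*Step 5: tuning.* At fixed $\ell_0$ and $\Lambda$, the numbers $\kappa$ and $\tilde\varepsilon$ are continuous in $(g_0,L)$. Indeed, along a convergent parameter sequence, $z$ and $u$ are equicontinuous. By dominated convergence any subsequential limit gives a fixed point in the ball, and that fixed point is unique.

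Equations (9) and (12), with $L\Lambda/\ell_0\to0$, give

$$
\kappa\Lambda/\pi-s=s(g_0)-s+o(1),
$$

$$
\ln(2\kappa\tilde\varepsilon\ell_0^3)=(s-2)L_*-(M/2\pi-2)L+O(1).
$$

The first expression has opposite signs at the two ends of the $g_0$ interval. For small $\eta$, the second has opposite signs at $L=(1\pm\eta)L_*$.

The Poincaré–Miranda theorem [11] says that two continuous functions on a rectangle, each of which has opposite signs on its own pair of opposite sides, have a common zero. At that zero, Eq. (2) holds with $\kappa=\pi s/\Lambda$. Equation (9) gives $M/2\pi=s+O(L\Lambda/\ell_0)$, so $L=L_*+O(1)$.

*Step 6: positivity and profile.* Equations (10) and (13) give $z>0$ for $r\le\ell_0/L$. For larger $r$ we have $2\kappa|x|\gg L$, so $z+2\kappa|x|>0$ by Eq. (11). A negative minimum of $z$ there would have $\nabla^2z=R<0$, which is impossible. Hence $z\ge0$.

The core profiles follow from Eq. (13). Finally, $S$ concentrates at the bead centres with weight tending to $2\pi s$, while the other source of $u$ is $O(L/\ell_0^2)$. This gives Eq. (4). ∎

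**Proof of Theorem 2.** Any steady state has $u=KR\ge0$. Adding the first two equations in (2) gives

$$
u=Kz-z+\kappa e^{-|x|}.\tag{14}
$$

*Step 1: an upper bound on $z$.* Suppose that $e^u\ge A_1$ on $|x|\le2\ell$, where $\ell=\ell_0A_1^{-1/3}$. With $X=x/\ell$, define

$$
Z=\frac{\kappa\ell}4\left[1+(2-|X|)_+^2\right].
$$

This function has the same kink as $z$ at $x=0$. For $0<|X|<2$ it satisfies $Z''=\kappa/2\ell$ and

$$
Z(Z+2\kappa|x|)=\kappa^2\ell^2\left[\tfrac1{16}(5+X^2)^2-X^2\right]\ge\kappa^2\ell^2.
$$

Since $\varepsilon A_1\kappa^2\ell^2=\kappa/2\ell$, and $Z$ is constant for $|X|>2$, the difference $z-Z$ is subharmonic wherever it is positive. It is negative at large $|x|$. Therefore

$$
z\le\tfrac54\kappa\ell.\tag{15}
$$

*Step 2: a lower bound on $u$.* The choice $A_1=1$ is always allowed. Equations (14) and (15) then give $u(0,y)\ge\kappa(1-5\ell_0/4)$.

For a second bound, note that Eq. (14) gives $u\ge\kappa/2$ at any point of the line $x=0$ where $z\le\kappa/2$. Consider instead a point of that line where $z>\kappa/2$. The function $z+\kappa|x|$ is subharmonic. The mean of $z$ on a circle of radius $r$ about the point is thus at least $(\kappa/2)(1-4r/\pi)$.

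Using $R\ge\varepsilon z^2$, Jensen's inequality, and $K_0(r)>1/2$ for $r\le\pi/4$, we obtain

$$
u\ge\frac{\varepsilon\kappa^2}8\int_0^{\pi/4}\left(1-\frac{4r}\pi\right)^2r\,dr=\frac{\pi^2\kappa}{3072\,\ell_0^3}>\frac\kappa{320\,\ell_0^3}.
$$

Together these bounds give $u(0,y)\ge\omega\kappa$. Since $(1-\nabla^2)u\ge0$, comparison in each half-plane gives $u\ge\omega\kappa e^{-|x|}$.

Now take $\ell=\ell_0A^{-1/3}$, so that $\kappa\ell<2/5$ by hypothesis. On $|x|\le2\ell$ we have $u\ge\omega\kappa-4/5$, and hence $e^u\ge A$. Equation (15) gives $z<1/2$ everywhere.

*Step 3: uniqueness.* Take two steady states of the same period, labelled I and II. Suppose that $D=\max|z_{\rm I}-z_{\rm II}|>0$, and choose the labels so that $z_{\rm I}-z_{\rm II}=D$ at some point. The difference is smooth, so $R_{\rm I}\le R_{\rm II}$ at that point. This forces $z_{\rm II}>0$ there.

Equation (14) gives $u_{\rm I}-u_{\rm II}\ge-2D$. At the same point, therefore,

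$$
\ln\frac{R_{\rm I}}{R_{\rm II}}\ge-2D+\ln\frac{z_{\rm I}}{z_{\rm II}}\ge D\left(\frac1{z_{\rm I}}-2\right)>0,
$$

a contradiction. A steady state thus coincides with all its translates in $y$.

Parts (i) and (ii) follow at once. For part (iii), the inequality $e^{\omega\kappa/3}\ge e\omega\kappa/3$ gives

$$
\frac{A^{1/3}}{\kappa\ell_0}\ge\frac{e^{11/15}}3\left(\frac1{\ell_0}-\frac54\right)>\frac52\qquad\text{for }\ell_0\le\frac15.\qquad∎
$$

**Collective modes.** We take $D_x/D_{e,h}\to0$, so that the carriers follow the excitons instantly. We then expand in large $\ell_0$ with $\Lambda\gg1$, for growth rates $|\lambda|\ll\rho^{-2}$. We assume $ds/dg_0\ne0$, which by Sard's theorem excludes only a null set of $s$. The constant $\chi$ in the far field of $g$ is then locally a smooth function of $s$.

*Matching.* Put $v=(a+b)/2$ and $p=u+v$. Let bead $j$ have position $\mathbf r_j=(x_j,y_j)$, flux $s_j$ and core radius $e^{-L_j}$. At distances between $\rho$ and $\ell_0$,

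$$
\nabla^2v=(\partial_t+1-\nabla^2)u=2\pi\sum_js_j\delta(\mathbf r-\mathbf r_j).
$$

Near the bead, with $\mathbf d=\mathbf r-\mathbf r_j$,

$$
v\simeq s_j\ln d+v_j+\mathbf E_j\cdot\mathbf d,\qquad u\simeq-s_j\ln d+u_j.
$$

The sum $p$ has no singular source and is nearly constant across a core. Matching to Eq. (3) gives

$$
v_j=s_jL_j+\chi(s_j),\qquad u_j+v_j=2L_j+\ln(1/\varepsilon).\tag{16}
$$

A slowly moving source produces $u\simeq s\,e^{-\dot{\mathbf r}_j\cdot\mathbf d/2}K_0(d)$. To leading order in $L$, the gradient of $p$ at the core is therefore $\mathbf P=\mathbf E_j-\frac12sL\,\dot{\mathbf r}_j$. The core equation becomes

$$
\nabla_\xi^2v=e^{\rho\mathbf P\cdot\boldsymbol\xi}e^{-v}(v^2-\kappa^2x^2),\qquad x=x_j+\rho\xi_1.
$$

Multiply it by $\nabla_\xi v$ and integrate over the plane. The left side is a boundary term equal to $2\pi s\rho\mathbf E_j$. On the right, integrate by parts and use Eq. (8). The result is $s\mathbf E_j=\frac14s^2\mathbf P-2\kappa^2J_0x_j\hat{\mathbf x}$, or

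$$
\tfrac12s^2L\,\dot{\mathbf r}_j=(s-4)\mathbf E_j-(8\kappa^2J_0/s)\,x_j\hat{\mathbf x}.\tag{17}
$$

*Linearization.* Take perturbations proportional to $e^{iqj+\lambda t}$, with $0<q<2\pi$ and $\theta=q/2\pi$. Let $\gamma_E$ be Euler's constant and $\Psi$ the digamma function. The required lattice sums, taken in the Abel sense where necessary, are

$$
\sum_{l\ne0}\frac{e^{iql}}l=i(\pi-q),\qquad \sum_{l\ne0}\frac{1-e^{iql}}{l^2}=\frac{q(2\pi-q)}2,
$$

$$
G(q)\equiv-\sum_{l\ne0}e^{iql}\ln|l\Lambda|=\ln\frac\Lambda{2\pi}-\gamma_E-\frac{\Psi(\theta)+\Psi(1-\theta)}2 .
$$

They give

$$
\delta v_j=-G\,\delta s+\frac{is(\pi-q)}\Lambda\,\delta y,\qquad \delta E^x=\frac{s\,q(2\pi-q)}{2\Lambda^2}\,\delta x,
$$

$$
\delta E^y=-\frac{s\,q(2\pi-q)}{2\Lambda^2}\,\delta y-\frac{i(\pi-q)}\Lambda\,\delta s.
$$

The exciton clouds of different beads do not overlap. Expanding $K_0(\sqrt{1+\lambda}\,d)$ at small $d$ gives

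$$
\delta u_j=\left[\ln2-\gamma_E-\tfrac12\ln(1+\lambda)\right]\delta s.
$$

Eliminating $\delta L_j$ from Eq. (16) yields $B_\lambda\,\delta s=is(\pi-q)\,\delta y/\Lambda$, where

$$
B_\lambda=G(q)-Q+\frac{s\ln(1+\lambda)}{2(s-2)},\qquad Q=\frac{2(L+d\chi/ds)+s(\ln2-\gamma_E)}{s-2}.
$$

With $\kappa=\pi s/\Lambda$, Eq. (17) gives the longitudinal and transverse dispersion relations

$$
\lambda=-\frac{s-4}{sL\Lambda^2}\left[q(2\pi-q)-\frac{2(\pi-q)^2}{B_\lambda}\right],\tag{18}
$$

$$
\lambda=\frac{(s-4)\,q(2\pi-q)-16\pi^2J_0}{sL\Lambda^2}.\tag{19}
$$

At $q=\pi$ there is also a pure flux mode, determined by $B_\lambda=0$.

*Longitudinal stability.* Define

$$
\Delta(q)=B_0-\frac{2(\pi-q)^2}{q(2\pi-q)}=\ln\frac\Lambda{2\pi}+2-\gamma_E-Q-\frac{\Psi(1+\theta)+\Psi(2-\theta)}2 .
$$

Since $\Psi$ is concave, $\Delta(q)\ge\Delta(\pi)=\ln(2\Lambda/\pi)-Q$.

Suppose that $\Delta(\pi)>0$ and ${\rm Re}\,\lambda\ge0$. Then $|B_\lambda|\ge B_0>0$, so the right side of Eq. (18) has negative real part. No such $\lambda$ is a root. If instead $\Delta(\pi)<0$, the flux mode at $q=\pi$ has $\lambda>0$.

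The criterion is therefore $\ln(2\Lambda/\pi)>Q$. Inserting $(s-2)L\simeq\ln(\ell_0^3/\Lambda)$ gives the lower limit in Eq. (6).

As $q\to0$, the bracket in Eq. (18) tends to $2\Delta(0)q^2$, which gives Eq. (7). At wavelengths beyond $\ell_0$, binding outside the cores cuts off the singular term $\pi/q$ common to the three sums, at a value of order $\ell_0/\Lambda\gg L$. This term cancels from Eq. (7), so the conclusion is unchanged.

*Transverse stability.* Equation (19) is negative for all $q$ if $16J_0>s-4$. Suppose the contrary. Then Eq. (8) and the Cauchy–Schwarz bound $J_1\le\sqrt{sJ_0}$ imply $(s-4)(2s-1)^2\le16s$. This inequality is false for every $s\ge5$.

**Fast core modes.** For $s\gg1$, binding is confined to a thin circular shell, whose radius we rescale to one. Inside the shell $v=0$, and across it $p$ is continuous with continuous gradient. The first integral of $v''=\varepsilon e^pF(v)$ gives $\partial_nv=2\sqrt\varepsilon\,e^{p/2}$ on its outer side.

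Displace the shell by $\zeta e^{im\varphi+\lambda t}$ and put $\mu=\sqrt\lambda$. Outside, $\delta v=-s\zeta r^{-m}$. For $m=0$ the flux is fixed, because changing it would shift $v$ by a large logarithm. The flux condition gives $\delta p=2(m-1)\zeta$ on the shell. Continuity of $\partial_np$ then yields

$$
s(\mathcal K-m)+2(m-1)(\mathcal K+\mathcal I)=0,\qquad \mathcal K=-\frac{\mu K_m'(\mu)}{K_m(\mu)},\quad \mathcal I=\frac{\mu I_m'(\mu)}{I_m(\mu)}.
$$

Both $\mathcal K$ and $\mathcal I$ equal $\int(|\nabla\phi|^2+\lambda|\phi|^2)$ for the normalized exterior or interior solution $\phi$. For ${\rm Re}\,\lambda\ge0$ and $\lambda\ne0$, the Dirichlet principle gives ${\rm Re}\,\mathcal K>m$ and ${\rm Re}\,\mathcal I>0$. There is thus no such root for $m\ge1$.

For $m=0$ the equation reduces to $s\mu K_1(\mu)I_0(\mu)=2$. The product $\mu K_1I_0$ has no zeros in $|\arg\mu|\le\pi/4$, and it tends to $1$ at the origin and to $1/2$ at infinity. It is therefore bounded away from zero, and for large $s$ there is no root. Disturbances on the scale of the shell thickness are not covered by this approximation.

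## Acknowledgements

Several ideas used here come from other fields. Equation (1) has the form of a diffusion flame with heat loss, and the nonlinearity in Eq. (3) is that of Liñán's theory [12]. Cellular diffusion flames and arrays of flame tubes are known in combustion [13]. The thin-shell calculation follows the analysis of flame balls [14]. The matching scheme follows work by Ward and collaborators on reaction–diffusion spots [15]. The existence proof is in the spirit of bubble constructions for Liouville equations [16], where the flux $8\pi$ also appears.
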